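\documentclass{amsart}
\usepackage{geometry,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nn}[1]{[\![#1]\!]}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Adiabatic stability by point sources]{Adiabatic stability of weakly damped multi-pulses:\\ A proof by point sources}
\author{Claude}
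\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bellsky, Doelman, Kaper and Promislow on the adiabatic stability of semi-strong $N$-pulses in weakly damped reaction-diffusion systems. Each pulse is followed in its own frame and acts on the long-range field as a point source. One Laplace transform and one convolution inequality then replace the semi-group theory of the $N$-pulse linearization and the renormalization group iteration. The argument admits damping exponents $\alpha<1$ in place of $\alpha<\frac12$, with a larger basin of attraction and a smaller remainder. We also correct a constant in the law of motion, and show that the norm must be strengthened when the autocatalytic exponent is close to one.
\end{abstract}

\maketitle

\section{Introduction}
A pattern that drifts slowly through linearly stable configurations is expected to remain stable. This is hard to prove when the linear decay is weak, since the linearization may change appreciably before a perturbation has decayed. For a pattern made of pulses, however, most of that change is translation, and each pulse can be given a frame in which it does not move.

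We apply this observation to the generalized Gray-Scott system of \cite{BDKP},
\begin{equation}\label{UV}
\begin{aligned}
U_t&=\eps^{-2}U_{xx}-\eps^\alpha\mu U-\eps^{-1}f(U,V)+\eps^{\alpha/2}\rho, &\qquad f&=U^{\alpha_{11}}V^{\alpha_{12}},\\
V_t&=V_{xx}-V+g(U,V), & g&=U^{\alpha_{21}}V^{\alpha_{22}},
\end{aligned}
\end{equation}
for $x\in\bR$ and $0<\eps\ll1$. Here $\mu,\rho,\alpha_{21}>0$, $\alpha,\alpha_{11}\ge0$, $\alpha_{12},\alpha_{22}>1$, and
\[
\theta:=\alpha_{11}-\frac{\alpha_{12}\alpha_{21}}{\alpha_{22}-1}\neq0 .
\]
Non-integer powers of $V$ are powers of $|V|$. We omit $\rho=0$, where there are no pulses, and $\alpha_{21}=0$, where the second equation decouples and all pulses are unstable.

\subsection{Prior results}
The theorem we prove is Theorem 1.1 of \cite{BDKP}; our references are to the arXiv version. We know of no proof other than the original. It uses the renormalization group method of \cite{P}, which was brought to semi-strong interactions in \cite{DKP,HDKP}; see \cite{BD} for a later overview. The linearization about an $N$-pulse is replaced by a reduced operator, whose spectrum, resolvent and semi-group are estimated in windowed norms. The ansatz is then corrected, and the solution is re-projected at a sequence of times.

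Our stability argument has none of these steps and uses no result of \cite{BDKP}. We do take from that paper the ansatz, the norm, the stability matrix and the leading part of the adjoint eigenfunctions. Replacing pulses by Dirac masses is standard in formal asymptotics, see for example \cite{CW}. The stability function, and the cancellation of its pole, come from the nonlocal eigenvalue theory of \cite{DGK}. Freezing coefficients is a classical device for slowly varying systems \cite{Co}, and coupling inner problems in moving frames to an outer heat equation is in the spirit of parabolic gluing \cite{CPM}. The new points are that admissibility keeps the pulses a distance $c/\eps$ apart, and that freezing the resulting point-source problem costs only a forcing of size $\eps$.

\subsection{Presentation of the main result}
Put $\omega=\eps^\alpha$, $A=-\eps^{-2}\partial_x^2+\mu\omega$ and $\kappa=\sqrt{\lambda+\mu\omega}$. The operator $\eps^{-1}(\lambda+A)^{-1}$ is convolution with
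\begin{equation}\label{Green}
\Gamma_\lambda(x)=\frac{e^{-\eps\kappa|x|}}{2\kappa},\qquad\text{and}\qquad |\Gamma_\lambda'|\le\frac\eps2,\quad \|\Gamma_\lambda'\|_{L^1}=\frac1{\Re\kappa}.
\end{equation}
We write $\overline h=\int h\,dx$ and $\ip{h_1}{h_2}=\int h_1\cdot h_2\,dx$. Let $\phi_0$ be the positive even homoclinic solution of $\phi_0''-\phi_0+\phi_0^{\alpha_{22}}=0$. It satisfies $|\phi_0'|\le\phi_0\le Ce^{-|x|}$. To positions $p_1<\dots<p_N$ and amplitudes $q_j>0$ we associate $\Phi=(\Phi_1,\Phi_2)$, where
\[
\Phi_1=\frac{\rho}{\mu\sqrt\omega}-\sum_kq_k^\theta S(x-p_k),\qquad
\Phi_2=\sum_k\phi_k,\qquad \phi_k=q_k^{-\alpha_{21}/(\alpha_{22}-1)}\phi_0(x-p_k),
\]
and $S=\Gamma_0*\phi_0^{\alpha_{12}}$. Thus
\begin{equation}\label{Phieq}
A\Phi_1=\sqrt\omega\rho-\eps^{-1}\sum_kf(q_k,\phi_k),\qquad \Phi_2''-\Phi_2=-\sum_kg(q_k,\phi_k).
\end{equation}
An \emph{$N$-pulse manifold} $\{\Phi(p):p\in\cK\}$ is given by an open set $\cK$ of positions and a smooth solution $q(p)$ of the mean-field equations
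\begin{equation}\label{mf}
q_j=\Phi_1(p_j),\qquad c\le q_j\le C,\qquad j=1,\dots,N.
\end{equation}
Throughout, $\cK$ may depend on $\eps$, while $c$ and $C$ are positive constants independent of $\eps$, $p$ and time. The amplitudes are constructed in Remark \ref{R:exist}.

By Sturm-Liouville theory, the spectrum of $L_0=\partial_x^2-1+\alpha_{22}\phi_0^{\alpha_{22}-1}$ on $L^2$ consists of a simple eigenvalue $\lambda_0>0$ with eigenfunction $\psi_0>0$, the simple eigenvalue $0$ with eigenfunction $\phi_0'$, and a subset of $(-\infty,-\nu_*]$, where $0<\nu_*\le1$. Let $R_\lambda$ be the inverse of $\lambda-L_0$ on $\{\phi_0'\}^\perp$. With $Q=\diag(q)$ and $m_0=\overline{\phi_0^{\alpha_{12}}}$, the stability matrix is
\[
\cN_\lambda=E(\lambda)\,\cG_\lambda Q^{\theta-1},\qquad [\cG_\lambda]_{jk}=\Gamma_\lambda(p_j-p_k),\qquad
E(\lambda)=\alpha_{11}m_0+\alpha_{12}\alpha_{21}\ip{\phi_0^{\alpha_{12}-1}}{R_\lambda\phi_0^{\alpha_{22}}}.
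\]
Since $L_0\phi_0=(\alpha_{22}-1)\phi_0^{\alpha_{22}}$, we have $E(0)=\theta m_0$.

\begin{definition}\label{D:adm}
Let $0<\nu<\mu$, with $\nu<\nu_*$ if $\alpha=0$. The set $\cK$ is admissible with rate $\nu$ if
\begin{equation}\label{adm}
\bigl|(I+\cN_\lambda)^{-1}\bigr|\le \frac{C|\kappa|}{1+|\kappa|}
\end{equation}
for all $p\in\cK$ and all $\lambda\ne\lambda_0$ with $\Re\lambda\ge-\nu\omega$.
\end{definition}

With $d(x)=\min_j|x-p_j|$, perturbations $W=(u,v)$ are measured by
\[
\|W\|_X=\|u\|_{X_1}+\|v\|_{X_2},\qquad \|u\|_{X_1}=\|u\|_{L^\infty}+\|u'\|_{L^1},\qquad \|v\|_{X_2}=\|v'\|_{L^2}+\|(1+d)^\gamma v\|_{L^1},
\]
for any fixed
\begin{equation}\label{gamma}
\gamma\ge\max\Bigl\{\alpha_{11},\ \frac{3\alpha}{2+\alpha}\,\frac{\alpha_{21}}{\alpha_{22}-1}\Bigr\}.
\end{equation}
The pulse positions are fixed by $N$ orthogonality conditions. We denote by $f_U^j,f_V^j,g_U^j,g_V^j$ the partial derivatives of $f$ and $g$ at $(q_j,\phi_j)$.

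\begin{definition}\label{D:test}
Functions $\Psi_j=(\Psi_{j1},\Psi_{j2})\in W^{2,1}\times H^1$, $1\le j\le N$, depending smoothly on $p$, are adapted if $\|\nabla_p\Psi_j\|_{L^1\times L^2}\le C$ and
\begin{equation}\label{test}
\eps^{-1}\|\Psi_{j1}\|_{L^\infty}+\sqrt\omega\,\|\Psi_{j1}\|_{L^1}+\|A\Psi_{j1}-g_U^j\phi_j'\|_{L^1}+\|\Psi_{j2}-\phi_j'\|_{H^1}\le C\eps .
\end{equation}
We then set $X_p=\{W\in X:\ip W{\Psi_j(p)}=0\text{ for all }j\}$.
\end{definition}

The simplest choice is $\Psi_j=(A^{-1}(g_U^j\phi_j'),\phi_j')$. It is adapted by \eqref{Green} and \eqref{Phi2} below, because $g_U^j\phi_j'$ is the derivative of a multiple of $\phi_j^{\alpha_{22}+1}$.

\begin{theorem}\label{T:main} {\bf Adiabatic stability.}
Let $0\le\alpha<1$ and $0<\tau\le\frac12$. Let $\cK$ be admissible with rate $\nu$, and let the $\Psi_j$ be adapted. There are $M,M_0,\eps_0>0$ with the following property. Suppose that $\eps<\eps_0$ and
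\[
(U,V)|_{t=0}=\Phi(p^0)+W_0,\qquad p^0\in\cK,\quad \dist(p^0,\partial\cK)\ge d_0\ge1,\qquad \|W_0\|_X\le M_0\eps^{\alpha/2}|\ln\eps|^{-1}.
\]
Then there is a unique continuous path $p(t)$ starting near $p^0$ such that the solution of \eqref{UV} equals $\Phi(p(t))+W(t)$ with $W(t)\in X_{p(t)}$. The path is $C^1$, and is smooth for $t>0$ if $\alpha_{12},\alpha_{22}$ are integers. It persists up to the time $T_b\in[M_0d_0/\eps,\infty]$ at which it reaches $\partial\cK$, and until then
\begin{align}
\|W(t)\|_X&\le M\bigl(e^{-\nu\eps^\alpha t}\|W_0\|_X+\eps^{1-\alpha(1/2+\tau)}\bigr),\label{bound}\\
\dot p&=\tfrac12\eps\,Q^{-1}\cA\,q^\theta+O\bigl(\eps^2+\eps\|W(t)\|_X+\|W(t)\|_X^2\bigr).\label{law}
\end{align}
Here $q^\theta$ is taken component-wise, and
\[
[\cA]_{jk}=\frac{\alpha_{21}}{\alpha_{22}+1}\,\frac{m_0\,\overline{\phi_0^{\alpha_{22}+1}}}{\|\phi_0'\|_{L^2}^2}\,\sgn(j-k)\,e^{-\eps\sqrt{\mu\omega}\,|p_j-p_k|}.
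\]
If $\alpha>0$, then $\nu$ may be replaced in \eqref{bound} by any fixed number in $[0,\mu)$.
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{BDKP} is contained in the case $\alpha<\frac12$, $\tau=\frac12$. Its data are smaller by a factor $\eps^{\alpha/2}$, and its law of motion has the error $\eps^{2-\alpha}$ in place of $\eps^2$. There, admissibility and $X_p$ are defined through the reduced linearization. Proposition \ref{P:dict} shows that the two notions of admissibility agree, and that Definition \ref{D:test} covers that choice of $X_p$.
\end{remark}

\begin{remark}\label{R:corr}
The printed statement in \cite{BDKP} needs three adjustments.

(a) The factor $\frac12$ in \eqref{Green} is missing there, and so is the factor $\frac12$ in \eqref{law}.

(b) For $\alpha=0$ the rate cannot be an arbitrary $\nu<\mu$. As in the proof given there, it is limited by the rate of admissibility and by the spectral gap of $L_0$.

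(c) The norm used there is uniformly equivalent to ours with $\gamma=\max\{\alpha_{11},\alpha_{21}\}$. For $\alpha<\frac12$ this value satisfies \eqref{gamma} whenever $\alpha_{22}\ge\frac85$, and so for every polynomial nonlinearity. For smaller $\alpha_{22}$ we may need a heavier weight. Some such change is unavoidable: section 6 gives a counterexample to the printed statement with $\alpha_{22}$ close to $1$. We do not claim that \eqref{gamma} is optimal.
\end{remark}

Section 2 collects bounds on the manifold, section 3 solves the point-source problem, and section 4 proves Theorem \ref{T:main}. Section 5 serves only to translate the definitions of \cite{BDKP} into ours. Section 6 discusses the hypotheses.

\subsection{Notation}
We take $\eps$ small without further comment, and call terms of size $O(e^{-c/\eps})$ \emph{negligible}. A function attached to the $j$-th pulse is regarded as a function of $x$ or of $z=x-p_j$, as convenient. The functions $f_U^j,f_V^j,g_U^j,g_V^j$ are even in $z$ and decay exponentially, and by scaling
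\begin{equation}\label{scal}
\partial_z^2-1+g_V^j=L_0,\qquad \overline{f_U^j}+\ip{f_V^j}{R_\lambda g_U^j}=E(\lambda)q_j^{\theta-1}.
\end{equation}
We put $\Delta p_j=p_{j+1}-p_j$, $I_j=\{x:d(x)=|x-p_j|\}$ and $\|h\|_Z=\|h\|_{L^2}+\|(1+d)^\gamma h\|_{L^1}$. The Gagliardo-Nirenberg inequality $\|v\|_{L^\infty}^3\le C\|v\|_{L^1}(\|v'\|_{L^2}+\|v\|_{L^1})^2$ on unit intervals gives
\begin{equation}\label{GN}
|v|\le C(1+d)^{-\gamma/3}\|v\|_{X_2},\qquad\text{and hence}\qquad \|v\|_{H^1}+\|v\|_Z\le C\|v\|_{X_2}.
\end{equation}

\section{Bounds on Admissible $N$-Pulses}
Adjacent rows of $\cG_\lambda$ differ by $O(\eps\Delta p_j)$, and subtracting $e^{-\eps\kappa\Delta p_j}$ times row $j+1$ from row $j$, for each $j$, makes the matrix triangular. Therefore
\begin{equation}\label{Gfacts}
\eps\Delta p_j\,|\cG_\lambda^{-1}|\ge c,\qquad \det(2\kappa\cG_\lambda)=\prod_{j<N}\bigl(1-e^{-2\eps\kappa\Delta p_j}\bigr)\ne0 .
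\end{equation}
Since $\psi_0>0$, the function $E$ has a simple pole at $\lambda_0$, with residue $e_0>0$. So $(I+\cN_\lambda)^{-1}$ is analytic near $\lambda_0$, with
\begin{equation}\label{pole}
(I+\cN_\lambda)^{-1}=(\lambda-\lambda_0)\bigl(e_0\cG_{\lambda_0}Q^{\theta-1}\bigr)^{-1}+\cdots .
\end{equation}

\begin{lemma}\label{L:adm}
Let $\cK$ be admissible with rate $\nu$.
\begin{enumerate}
\item[(i)] There is $c_0>0$ such that $\Delta p_j\ge c_0/\eps$ on $\cK$.
\item[(ii)] The bound \eqref{adm} holds on a sector $\Sigma=\{\Re\lambda\ge-\nu'\omega-c|\Im\lambda|\}$, for a fixed $\nu'\in(\nu,\mu)$ with $\nu'\omega<\nu_*$.
\item[(iii)] If $\alpha>0$, then $\Delta p_j\ge c/(\eps\sqrt\omega)$, and $\cK$ is admissible with every rate in $(0,\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{adm}, \eqref{pole} and Cauchy's estimate, $|\cG_{\lambda_0}^{-1}|\le C$. Now use \eqref{Gfacts}.

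(ii) Let $\Re\lambda_1=-\nu\omega$ and $\kappa_1=\kappa(\lambda_1)$. The point $\lambda_1$ has distance $|\kappa_1|^2$ from $(-\infty,-\mu\omega]$ and at least $c(1+|\lambda_1|)$ from $\sigma(L_0)\setminus\{0\}$. Hence $\cN_\lambda$ is analytic and $O(|\kappa_1|^{-1})$ on a disc of radius $c|\kappa_1|^2$ about $\lambda_1$. If we shrink the disc by a fixed factor, Cauchy's estimate and \eqref{adm} give $|(I+\cN_{\lambda_1})^{-1}(\cN_\lambda-\cN_{\lambda_1})|\le\frac12$, so \eqref{adm} extends to it. As $|\kappa_1|^2\ge c(\omega+|\Im\lambda_1|)$, these discs and the half-plane cover a sector.

(iii) Here $\omega\to0$, so \eqref{adm} at $\lambda=0$ implies $|\cN_0^{-1}|\le C\sqrt\omega$. The same bound follows for $\cG_0^{-1}$, and \eqref{Gfacts} gives the separation. Fix $\tilde\nu<\mu$. The points with $\Re\lambda\ge-\tilde\nu\omega$ outside $\Sigma$ satisfy $|\lambda|\le C\omega$ and $\Re\kappa\ge c\sqrt\omega$. There $E(\lambda)$ and the determinant in \eqref{Gfacts} are bounded away from zero. Thus $|\cN_\lambda^{-1}|\le C|\kappa|=o(1)$, which gives \eqref{adm}.
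\end{proof}

\begin{lemma}
On any $N$-pulse manifold,
\begin{equation}\label{Phi1}
|\Phi_1'|\le C\eps,\qquad c\le\Phi_1\le C(1+d)^{\alpha/(2+\alpha)}.
\end{equation}
If $\cK$ is admissible, then also
\begin{equation}\label{Phi2}
\omega^{-1/2}|\nabla_pq|+\|\nabla_p\Phi_1\|_{X_1}+\|\partial_{p_k}\Phi_2+\phi_k'\|_{X_2}\le C\eps,\qquad \|\nabla_p\Phi_1\|_{L^1}\le C\omega^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{Green}, and because $\Gamma_0''$ is a measure of total variation $2\eps$,
\[
S=m_0\Gamma_0+O(\eps),\qquad \|S'\|_{X_1}\le C\eps,\qquad \|S\|_{X_1}\le C\omega^{-1/2},\qquad \|S\|_{L^1}\le C(\eps\omega)^{-1}.
\]
So $|\Phi_1'|\le C\eps$ and $\Phi_1\le C\min\{1+\eps d,\eps^{-\alpha/2}\}$. The upper bound follows by treating $d\le\eps^{-1-\alpha/2}$ and $d\ge\eps^{-1-\alpha/2}$ separately. Replacing $S$ by $m_0\Gamma_0$ changes $\Phi_1$ by $O(\eps)$, and gives a function that is concave between pulses and increases away from the outermost ones. Hence $\Phi_1\ge\min_jq_j-C\eps$.

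The equations \eqref{mf} read $q_j+\sum_kS(p_j-p_k)q_k^\theta=\rho/(\mu\sqrt\omega)$. Their derivative in $p$ is $O(\eps)$. Their derivative in $q$ is $I+\cN_0+O(\eps)$, whose inverse is $O(\sqrt\omega)$ by \eqref{adm}. This bounds $\nabla_pq$, and the other estimates follow by differentiating the formula for $\Phi$.
\end{proof}

\begin{remark}\label{R:exist}
For $\alpha>0$ the amplitudes exist on any set $\{\Delta p_j>c/(\eps\sqrt\omega)\}$, hence wherever admissibility is possible. Indeed, with $\kappa_0=\sqrt{\mu\omega}$, \eqref{mf} becomes $m_0(2\kappa_0\cG_0)q^\theta=2\rho\mu^{-1/2}\mathbf 1+O(\sqrt\omega)$, with an error that is small in $C^1$ on compact sets of positive $q$. The matrix $2\kappa_0\cG_0$ has a bounded inverse by \eqref{Gfacts}. This inverse maps $\mathbf 1$ to the vector with entries $\frac12(t_{j-1}+t_j)\ge c$, where $t_j=\tanh(\eps\kappa_0\Delta p_j/2)$ and $t_0=t_N=1$. The contraction principle gives a unique smooth branch. For $\alpha=0$ solvability depends on the parameters, and is part of the assumption that the manifold is given.
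\end{remark}

\section{The Point-Source Problem}
The operator $\eps^{-1}e^{-tA}$ has kernel $K(t,x)=(4\pi t)^{-1/2}e^{-\mu\omega t-\eps^2x^2/4t}$, and
\begin{equation}\label{K}
\|K(t)\|_{X_1}\le Ct^{-1/2}e^{-\mu\omega t},\qquad
|K(t,x)-K(t,x')|\le C(1+|x-x'|)\min\{t^{-1/2},\eps t^{-1}\}e^{-\mu\omega t}.
\end{equation}
We write $(\cH h)(t)=\int_0^tK(t-s)*h(s)\,ds$. For a fixed $p\in\cK$, consider the following system for scalars $a_j(t)$ and functions $w_j(t)\in\{\phi_0'\}^\perp\subset L^2$:
\begin{equation}\label{model}
\begin{gathered}
a_j=\Bigl[e^{-tA}u_0-\cH\Bigl(h_0+\sum_km_k\delta_{p_k}\Bigr)\Bigr](p_j),\qquad m_j=\overline{f_U^j}\,a_j+\ip{f_V^j}{w_j},\\
\partial_tw_j=L_0w_j+g_U^ja_j+h_j,\qquad j=1,\dots,N.
\end{gathered}
\end{equation}
Thus the $j$-th pulse feels the field value $a_j$ and responds with a sink of strength $m_j$. The forcing $h_0$ is an $L^1$ function plus point masses at the $p_k$, and $h_j\in\{\phi_0'\}^\perp$. We let $\|h\|$ be the total variation of $h_0$ plus the $L^2$ norms of the $h_j$.

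\begin{proposition}\label{P:lin}
Let $\cK$ be admissible and $0<\tau\le\frac12$. If $\sqrt t\,\|h(t)\|$ is bounded, then a continuous mild solution of \eqref{model} on $[0,T]$ satisfies
\[
|a(t)|+\|w(t)\|_{L^2}\le Ct^{-1/2}e^{-\nu'\omega t}\bigl(\|u_0\|_{L^\infty}+\|w(0)\|_{L^2}\bigr)+C\int_0^t(t-s)^{\tau-1}e^{-\nu'\omega(t-s)}\|h(s)\|\,ds .
\]
\end{proposition}

\begin{proof}
Extend $h$ by zero. Then \eqref{model} is a linear Volterra system with a weakly singular kernel. Its solution is unique, global and exponentially bounded, so we may take Laplace transforms. With $b_j=w_j(0)+\hat h_j$ and $y_j=[\Gamma_\lambda*(\eps u_0-\hat h_0)](p_j)$, we find
\[
\hat a=y-\cG_\lambda\hat m,\qquad \hat w_j=R_\lambda(g_U^j\hat a_j+b_j).
\]
By \eqref{scal} this gives
\begin{equation}\label{ahat}
(I+\cN_\lambda)\hat a=y-\cG_\lambda\bigl(\ip{f_V^j}{R_\lambda b_j}\bigr)_{j=1}^N .
\end{equation}
We regard these formulas as a linear map $(u_0,\hat h_0,b)\mapsto(\hat a,\hat w)$ depending on $\lambda\in\Sigma$. On $\Sigma$ we have $\Re\kappa\ge c|\kappa|$, hence $|\Gamma_\lambda|\le|\kappa|^{-1}$ and $\eps\|\Gamma_\lambda\|_{L^1}\le C|\kappa|^{-2}$. Outside a small fixed disc about $\lambda_0$ we also have $\|R_\lambda\|\le C(1+|\lambda|)^{-1}$. There \eqref{adm} yields
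\begin{equation}\label{symbol}
|\hat a|+\|\hat w\|_{L^2}\le\frac C{1+|\kappa|}\bigl(|\kappa|^{-1}\|u_0\|_{L^\infty}+\|w(0)\|_{L^2}+\|\hat h\|\bigr).
\end{equation}

The singularity at $\lambda_0$ is removable. Indeed, $\hat a$ is analytic there by \eqref{pole} and \eqref{ahat}, and so is $\hat m=\cG_\lambda^{-1}(y-\hat a)$. The residue of $\hat w_j$ is therefore a multiple of $\psi_0$ orthogonal to $f_V^j$. It vanishes, since both functions are positive. By the maximum principle, \eqref{symbol} holds on all of $\Sigma$.

Since $|\kappa|^2\ge c|\lambda+\nu'\omega|$ on $\Sigma$, the forcing is multiplied by an analytic symbol of size $O(|\lambda+\nu'\omega|^{-\tau})$. Such a symbol is the Laplace transform of its inversion integral over $\partial\Sigma$ \cite[Theorem 2.6.1]{ABHN}, and that integral is bounded by
\[
Ce^{-\nu'\omega t}\int_0^\infty e^{-cst}s^{-\tau}\,ds\le Ct^{\tau-1}e^{-\nu'\omega t}.
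\]
The same applies to the initial data, with $\frac12$ in place of $\tau$.
\end{proof}

\section{Nonlinear Adiabatic Stability}
We now prove Theorem \ref{T:main}. Its last assertion follows from the others by Lemma \ref{L:adm}(iii). Let $\sigma=\min\{1,\alpha_{12}-1,\alpha_{22}-1\}$. Decreasing $\tau$ only strengthens the theorem, so we assume
\begin{equation}\label{tau}
2\tau\le\sigma,\qquad \alpha(1+2\tau)<1 .
\end{equation}

\subsection{The decomposition}
Where $\inf U>0$, the map $(f,g)$ is locally Lipschitz from $X$ to $L^1\times Z$. The heat semi-groups map this space back to $X$ with a singularity $t^{-1/2}$. By the usual contraction argument, \eqref{UV} has a mild solution in $X$, which continues as long as it stays bounded and $\inf U$ stays away from zero.

Put $W=(u,v)=(U,V)-\Phi(p)$ and $\Theta_j(t,p)=\ip W{\Psi_j(p)}$. This function is $C^1$ by the weak form of \eqref{UV}. For integer $\alpha_{12},\alpha_{22}$ it is smooth for $t>0$, by parabolic regularity. By \eqref{Phi2} and Definition \ref{D:test},
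\begin{equation}\label{jac}
\nabla_p\Theta=\diag\bigl(\|\phi_j'\|_{L^2}^2\bigr)+O(\eps+\|W\|_X).
\end{equation}
Hence $\Theta(0,\cdot)$ has exactly one zero $p(0)$ in a small fixed ball about $p^0$, and $|p(0)-p^0|+\|W(0)\|_X\le C\|W_0\|_X$. The implicit function theorem continues this zero uniquely while $p\in\cK$ and $W$ is small. We work on an interval $[0,T]$ on which
\begin{equation}\label{boot}
p(t)\in\cK,\qquad \|W(t)\|_X\le\eta:=\sqrt\omega\,|\ln\eps|^{-1},
\end{equation}
and we shall improve $\eta$ to $\eta/2$. By \eqref{Phieq},
\begin{equation}\label{weak}
U_t=-Au-\eps^{-1}F,\qquad V_t=v_{xx}-v+G,
\end{equation}
where $F=f(U,V)-\sum_kf(q_k,\phi_k)$ and $G=g(U,V)-\sum_kg(q_k,\phi_k)$.

Fix a smooth cutoff $\zeta$ that equals $1$ near $0$ and is supported in $(-c_0/2,c_0/2)$. The part of $v$ seen by the $j$-th pulse, and the linear terms at that pulse, are
\[
v_j(z,t)=\zeta(\eps z)\,v(p_j(t)+z,t),\qquad F_j=f_U^ju+f_V^jv_j,\qquad G_j=g_U^ju+g_V^jv_j .
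\]
We measure the perturbation near the pulses by $Y$, and the errors by $r$:
\[
Y=\Bigl\|\frac u{1+d}\Bigr\|_{L^\infty}+\sum_j\|v_j\|_{L^2},\qquad r=\eps+\eta^\sigma\bigl(Y+\|v\|_{X_2}\bigr).
\]
Then $Y\le C\|W\|_X$, $r\le C\eta$, and $\|(1+|z|)F_j\|_{L^1}+\|G_j\|_Z\le CY$.

\begin{lemma}\label{L:taylor}
Let $\cX_j=G-g_U^j(U-q_j)-g_V^jv$. Under \eqref{boot},
\[
\Bigl\|F-\sum_jF_j\Bigr\|_{L^1}+\Bigl\|G-\sum_jG_j\Bigr\|_Z\le Cr,\qquad |\ip{\cX_j}{\phi_j'}|\le C(\eps^2+Y^2).
\]
\end{lemma}

\begin{proof}
On $I_j$ the other pulses contribute $O(e^{-c/\eps}e^{-cd})$, by Lemma \ref{L:adm}(i). Up to such terms, with $(a,s)=(\alpha_{21},\alpha_{22})$,
\[
\cX_j=U^aB+s(U^a-q_j^a)\phi_j^{s-1}v+\bigl(U^a-q_j^a-aq_j^{a-1}(U-q_j)\bigr)\phi_j^s,\qquad B=(\phi_j+v)^s-\phi_j^s-s\phi_j^{s-1}v .
\]
Separating the cases $|v|\le\phi_j/2$ and $|v|>\phi_j/2$, we see that $|B|$ is at most a constant times the minimum of $\phi_j^{s-2}v^2$ and $|v|^s$ if $s\le2$, and times their sum if $s>2$. By \eqref{Phi1}, $c\le U\le C(1+d)$ and $|U-q_j|\le C\eps d+|u|$. Hence on $I_j$
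\[
|\cX_j|\le Ce^{-cd}(\eps^2+u^2+v^2)+CU^a|v|^s,\qquad \phi_j|\cX_j|\le Ce^{-cd}(\eps^2+u^2+v^2).
\]
The second inequality gives the bound on $\ip{\cX_j}{\phi_j'}$, since the region where $\zeta(\eps z)\neq1$ contributes negligibly. In the first, $U^a|v|^{s-1}\le C\eta^{s-1}$ by \eqref{gamma}, \eqref{GN} and \eqref{Phi1}. As $\|g_U^j(\Phi_1-q_j)\|_Z\le C\eps$, the bound for $G$ follows. The same expansion applies to $F$, where we need only
\[
\int U^{\alpha_{11}}|v|^{\alpha_{12}}\,dx\le C\eta^{\alpha_{12}-1}\|(1+d)^{\alpha_{11}}v\|_{L^1}\le Cr .\qedhere
\]
\end{proof}

\subsection{The pulse dynamics}
Pair \eqref{weak} with $\Psi_j$. We use \eqref{test}, the bound $\|F\|_{L^1}+\|G\|_{L^2}\le C(\eps+\|W\|_X)$, and the identity $\ip{v_{xx}-v}{\phi_j'}=-\ip{g_V^jv}{\phi_j'}$. Up to errors $O(\eps^2+\eps\|W\|_X)$, they give
\[
\partial_t\Theta_j=\ip{G-g_U^ju-g_V^jv}{\phi_j'}=\ip{g_U^j(\Phi_1-q_j)}{\phi_j'}+\ip{\cX_j}{\phi_j'}.
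\]
An integration by parts turns the first term on the right into
\[
\frac{\alpha_{21}}{\alpha_{22}+1}\,\frac{\|\phi_j'\|_{L^2}^2}{q_j\|\phi_0'\|_{L^2}^2}\sum_kq_k^\theta\int S'(p_j-p_k+z)\,\phi_0^{\alpha_{22}+1}(z)\,dz .
\]
The term $k=j$ vanishes by parity. For $k\ne j$ the integral is $m_0\Gamma_0'(p_j-p_k)\overline{\phi_0^{\alpha_{22}+1}}+O(\eps^2)$, because $|\Gamma_0''|\le C\eps^2$ away from the origin and $|p_j-p_k|\ge c_0/\eps$. Now $\nabla_p\Theta\,\dot p=-\partial_t\Theta$, so \eqref{jac} and Lemma \ref{L:taylor} give
\[
\dot p=\tfrac12\eps\,Q^{-1}\cA\,q^\theta+O(\eps^2+\eps\|W\|_X+Y^2).
\]
This proves \eqref{law}. It also shows that
\begin{equation}\label{speed}
|\dot p|\le C(\eps+Y^2)\le C\min\{r,\omega\}.
\end{equation}

\subsection{Decay of the remainder}
By \eqref{Phi2} and \eqref{speed}, $\eps\|\partial_t\Phi_1\|_{L^1}+\|\partial_t\Phi_2\|_Z\le Cr$. With Lemma \ref{L:taylor}, the system \eqref{weak} becomes
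\begin{equation}\label{uv}
u_t=-Au-\eps^{-1}\Bigl(F_0+\sum_{j=1}^NF_j\Bigr),\qquad v_t=v_{xx}-v+G_0+\sum_{j=1}^NG_j,\qquad \|F_0\|_{L^1}+\|G_0\|_Z\le Cr .
\end{equation}
In the rest of this section $*$ denotes convolution in time, and
\[
\Lambda_\tau(t)=t^{\tau-1}(1+\omega t)e^{-\nu'\omega t},\qquad\Lambda=\Lambda_{1/2},\qquad n(t)=(1+t)^{\gamma+1}e^{-t}.
\]
Duhamel's formula for the two heat equations gives
\begin{equation}\label{outer}
\begin{aligned}
\|u\|_{X_1}&\le Ce^{-\mu\omega t}\|W_0\|_X+C\Lambda*(Y+r),\\
\|v\|_{X_2}&\le Cn\|W_0\|_X+C(t^{-1/2}n)*(Y+r).
\end{aligned}
\end{equation}
The first line uses \eqref{K}. The polynomial factor in $n$ pays for the moving weight, since $1+d(x,t)\le C(1+d(x',s))(1+|x-x'|+t-s)$ for $s\le t$. It remains to control $Y$, which is the purpose of the point-source problem.

\begin{lemma}\label{L:inner}
Let $\tilde r=r+\eps t^{-1/2}$. Then $Y\le C\bigl(\Lambda\|W_0\|_X+\tilde r+\Lambda_\tau*\tilde r\bigr)$ on $(0,T]$.
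\end{lemma}

\begin{proof}
Fix $t_*\in(0,T]$, and mark by a star the quantities evaluated at $p(t_*)$. By \eqref{uv}, $u=e^{-tA}u(0)-\cH(F_0+\sum_kF_k)$. For $t\le t_*$ we collapse each source to its final position, and define
\[
a_j(t)=\Bigl[e^{-tA}u(0)-\cH\Bigl(F_0+\sum_k\overline{F_k}\,\delta_{p_k^*}\Bigr)\Bigr](p_j^*).
\]
We claim that
\begin{equation}\label{compare}
|u(p_j(t)+z,t)-a_j(t)|\le C\eps(1+|z|)\bigl(1+\omega(t_*-t)\bigr)(1+t^{-1/2}).
\end{equation}
For the initial term this follows from $\|\partial_xe^{-tA}u(0)\|_{L^\infty}\le C\eps t^{-1/2}$ and $|\dot p|\le C\omega$. The source $F_k(z',s)$ enters $u$ and $a_j$ through two values of $K(t-s,\cdot)$, taken at points at most $|z|+|z'|+C\omega(t_*-s)$ apart. The same holds for $F_0$, without the term $|z'|$. Since $\|F_0\|_{L^1}+\|(1+|z'|)F_k\|_{L^1}\le C\eta$, the estimate \eqref{K} bounds the total difference by
\[
C\eta\,(1+|z|)\bigl(1+\omega(t_*-t)\bigr)\int_0^\infty(1+\omega s)\min\{s^{-1/2},\eps s^{-1}\}e^{-\mu\omega s}\,ds .
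\]
The integral is $O(\eps|\ln\eps|)$ and $\eta|\ln\eps|\le1$. This proves \eqref{compare}.

Next, multiply the equation for $v$ by the cutoff and pass to the variable $z$. The commutator is $O(\eps\|v\|_{H^1})$ and the transport term is $O(|\dot p|\,\|v\|_{H^1})$ in $L^2$, so
\[
\partial_tv_j=L_0v_j+g_U^ju+O(r)\quad\text{in }L^2 .
\]
Let $w_j$ be the orthogonal projection of $v_j$ onto $\{\phi_0'\}^\perp$. By parity, the projection fixes $g_U^j$ and does not change $\ip{f_V^j}{v_j}$. From $\ip W{\Psi_j}=0$, \eqref{test} and $\eta\le\sqrt\omega$ we also get $\|v_j-w_j\|_{L^2}\le C\eps$.

In $\overline{F_j}=\ip{f_U^j}u+\ip{f_V^j}{w_j}$ and in $g_U^ju$, first replace $q_j(t)$ by $q_j^*$. This costs $O(\eps\omega(t_*-t))$, by \eqref{Phi2} and \eqref{speed}. Then replace $u$ by $a_j$, using \eqref{compare}. We conclude that $(a,w)$ solves \eqref{model} at $p^*$, with $h_0=F_0+\sum_k(\overline{F_k}-m_k)\delta_{p_k^*}$ and
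\[
\|h(t)\|\le C\bigl(1+\omega(t_*-t)\bigr)\tilde r(t).
\]
At $t=t_*$, \eqref{compare} gives $Y\le C(|a|+\|w\|_{L^2}+\tilde r)$, and Proposition \ref{P:lin} finishes the proof.
\end{proof}

\subsection{Conclusion of the proof}
Let $D(t)=e^{-\nu\omega t}\|W_0\|_X+\eps\omega^{-1/2-\tau}$, which is the bound we are aiming for. For a function $y\ge0$ of time, put
\[
\nn y=\sup_{0<t\le T}\frac{(\Lambda*y)(t)}{D(t)} .
\]
Convolutions commute and $D(t-s)\le e^{\nu\omega s}D(t)$. Hence $\nn{k*y}\le\nn y\int_0^\infty e^{\nu\omega s}k(s)\,ds$ for any kernel $k\ge0$. This integral is $O(\omega^{-\tau})$ for $k=\Lambda_\tau$ and $O(1)$ for $k=t^{-1/2}n$. Moreover,
\[
\Lambda*\Lambda\le\pi(1+\omega t)^2e^{-\nu'\omega t}\le Ce^{-\nu\omega t},\qquad \Lambda*(1+t^{-1/2})\le C\omega^{-1/2},\qquad (1+t^{-1/2})n\le C\Lambda .
\]
Lemma \ref{L:inner}, the second line of \eqref{outer} and the definition of $\tilde r$ now give two inequalities between finite numbers:
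\[
\nn{Y+\|v\|_{X_2}}\le C+C\omega^{-\tau}\nn{\tilde r},\qquad \nn{\tilde r}\le C\omega^\tau+\eta^\sigma\nn{Y+\|v\|_{X_2}} .
\]
By \eqref{tau}, $\omega^{-\tau}\eta^\sigma\le|\ln\eps|^{-\sigma}\to0$. Therefore $\nn Y+\nn r\le C$, and \eqref{outer} gives $\|W\|_X\le CD$ on $[0,T]$, with $C$ independent of $T$. This is \eqref{bound}.

By \eqref{tau} again, $\eps\omega^{-1/2-\tau}=o(\eta)$, so $CD\le\eta/2$ when $M_0$ and $\eps$ are small. By continuity, \eqref{boot} persists until $p$ reaches $\partial\cK$. Finally, integrating \eqref{speed},
\[
|p(t)-p^0|\le C\eta+C\eta^2/\omega+C(\eps+\eps^2\omega^{-1-2\tau})t\le\tfrac12+C\eps t .
\]
Thus $T_b\ge M_0d_0/\eps$, after decreasing $M_0$. Theorem \ref{T:main} is proved.\qed

\section{Technical Estimates: The Reduced Linearization}
We now check that the setting of \cite{BDKP} is covered by Theorem \ref{T:main}. Let $\xi_k=\xi(x-p_k)$, where $\xi$ is a smooth bump of mass one. Let $\{\chi_k\}$ be a partition of unity whose transitions are translates of a fixed smooth step to the midpoints between pulses. With $H=\partial_x^2-1+\sum_jg_V^j$, $J=\sum_jg_U^j$ and $b_k=(b_{k1},b_{k2})=\chi_k\nabla f(\Phi)$, the reduced linearization is
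\[
\tilde L=L_\triangle-\eps^{-1}\sum_k\binom{\xi_k}0\ip{b_k}{\cdot},\qquad L_\triangle=\begin{pmatrix}-A&0\\J&H\end{pmatrix}.
\]
The determinant of this finite-rank perturbation is $\det(I+\tilde\cN_\lambda)$, where
\[
[\tilde\cN_\lambda]_{jk}=\ip{\Gamma_\lambda*\xi_j}{\beta_k},\qquad\beta_k=b_{k1}+JB_k,\qquad B_k=(\lambda-H)^{-1}b_{k2}.
\]
The Weinstein-Aronszajn formula \cite[Ch.~IV, \S6]{Kato} states that, off the essential spectrum, the order of this determinant at $\lambda$ equals the algebraic multiplicity of $\lambda$ for $\tilde L$ minus that for $L_\triangle$.

Let $\nu$ be as in Definition \ref{D:adm}. The contour $\cC$ consists of a segment $\Re\lambda=-\nu\omega$, $|\Im\lambda|\le s_0$, continued by rays in the directions $e^{\pm5\pi i/6}$. Admissibility in \cite{BDKP} means the following.
\begin{enumerate}
\item[(a)] $\Delta p_j\ge\ell|\ln\eps|$, for a sufficiently large constant $\ell$.
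\item[(b)] $\tilde\cN_\lambda$ satisfies \eqref{adm} on $\cC$.
\item[(c)] The semi-strong spectrum lies to the left of $\cC$. That is, only the $N$ translational eigenvalues of $\tilde L$ lie to its right.
\end{enumerate}
The space $X_p$ of \cite{BDKP} is the kernel of the spectral projection $\pi_p$ for these $N$ eigenvalues.

\begin{proposition}\label{P:dict}
Let $\alpha<\frac12$. An $N$-pulse manifold satisfies {\rm(a)--(c)} for some $s_0$ if and only if it satisfies Definition \ref{D:adm}. In that case $\ker\pi_p$ is defined by adapted functions.
\end{proposition}

\begin{proof}
Either hypothesis implies (a). Let $\lambda$ lie on $\cC$ or on the circle $|\lambda|=c_1\omega$, where $c_1$ is small and fixed.

\emph{The two matrices.} By the IMS localization formula \cite[Theorem 3.2]{CFKS}, the quadratic form of $H$ is a sum of $N$ localized forms of $L_0$, up to $o(1)$. So the spectrum of $H$ above any fixed level in $(-\nu_*,0)$ consists of at most $2N$ eigenvalues. The translates of $\psi_0$ and $\phi_0'$ are almost orthogonal approximate eigenfunctions. They place $N$ eigenvalues within $O(\eps)$ of $\lambda_0$ and $N$ within $O(\eps)$ of $0$. Thus $\|(\lambda-H)^{-1}\|\le C/\omega$.

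The function $R_\lambda f_V^k=(\lambda+1-\partial_z^2)^{-1}(f_V^k+g_V^kR_\lambda f_V^k)$ decays exponentially, uniformly in $\lambda$. By (a) and \eqref{Phi1}, we have $(\lambda-H)R_\lambda f_V^k=f_V^k+O(\eps)$ in $L^2$ and $b_k=(f_U^k,f_V^k)+O(\eps)$ in $L^1\times L^2$. Hence
\[
B_k=R_\lambda f_V^k+O(\eps/\omega)\ \text{ in }L^2,\qquad \beta_k=f_U^k+g_U^kR_\lambda f_V^k+O(\eps/\omega)\ \text{ in }L^1 .
\]
Then \eqref{Green} and \eqref{scal} give $\tilde\cN_\lambda-\cN_\lambda=O(\eps\omega^{-3/2})=o(1)$. So on these curves \eqref{adm} holds for one matrix exactly when it holds for the other, and the two determinants then have the same winding numbers.

\emph{The equivalence.} Both matrices tend to zero at infinity to the right of $\cC$. In that region $L_\triangle$ has $2N$ eigenvalues, and $\det(I+\cN_\lambda)$ has just one pole, of order $N$, at $\lambda_0$. Given (b), the number of eigenvalues of $\tilde L$ there is therefore $N$ plus the number of zeros of $\det(I+\cN_\lambda)$. If (c) also holds there are no zeros, and the maximum principle for $(1+\kappa^{-1})(I+\cN_\lambda)^{-1}$ yields Definition \ref{D:adm}. Conversely, choose $s_0$ so large that $|\cN_\lambda|\le\frac12$ for $|\Im\lambda|\ge s_0$. Then Definition \ref{D:adm} gives (b) and excludes zeros, which gives (c).

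\emph{The projection.} The same count shows that the circle encloses the $N$ eigenvalues. So $\Psi_j:=\pi_p^\dagger(0,\phi_j')$ is the mean over the circle of $\psi=\lambda(\lambda-\tilde L^\dagger)^{-1}(0,\phi_j')$, where $\dagger$ denotes the transpose. It suffices to verify the bounds of Definition \ref{D:test} for $\psi$. By Lemma \ref{L:adm}(i), $H\phi_j'$ and $(J-g_U^j)\phi_j'$ are negligible, together with their $p$-derivatives. Up to such terms, and with $y_k=\eps^{-1}\ip{\xi_k}{\psi_1}$, the equation for $\psi$ reads
\[
\psi_2=\phi_j'-\sum_ky_kB_k,\qquad (\lambda+A)\psi_1=g_U^j\phi_j'-\sum_ky_k\beta_k,\qquad (I+\tilde\cN_\lambda)y=\bigl(\ip{\Gamma_\lambda*\xi_k}{g_U^j\phi_j'}\bigr)_{k=1}^N .
\]
Since $g_U^j\phi_j'$ is a derivative, the last vector and its $p$-gradient are $O(\eps)$ by \eqref{Green}. Thus $y=O(\eps\sqrt\omega)$ by \eqref{adm}. The leading part $((\lambda+A)^{-1}g_U^j\phi_j',\phi_j')$ of $\psi$ obeys the required bounds, like the explicit choice after Definition \ref{D:test}. The other terms satisfy \eqref{test}, because $\|B_k\|_{H^1}+\|\beta_k\|_{L^1}\le C$ and $(\lambda+A)^{-1}$ maps $L^1$ to $L^\infty$ and to $L^1$ with norms $O(\eps/\sqrt\omega)$ and $O(1/\omega)$.

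Differentiating in $p$ gives, in turn,
\[
\|\nabla_pB_k\|_{L^2}+\|\nabla_p\beta_k\|_{L^1}\le C\omega^{-1},\qquad|\nabla_p\tilde\cN_\lambda|\le C\omega^{-3/2},\qquad|\nabla_py|\le C\eps\omega^{-1/2}.
\]
Hence $\|\nabla_p\psi\|_{L^1\times L^2}\le C(1+\eps\omega^{-3/2})\le C$. The $\Psi_j$ are linearly independent by \eqref{test}, so they span the range of $\pi_p^\dagger$.
\end{proof}

\section{Discussion: The Damping and the Weight}
The restriction $\alpha<\frac12$ in \cite{BDKP} comes from comparing linearizations in a fixed frame. They differ by $O(\eps t)$, which accumulates to $\eps^{1-2\alpha}$ over one decay time. In the frames of the pulses this term is absent. We use $\alpha<1$ to keep the remainder below $\eps^{\alpha/2}$, and to keep the displacement over one decay time bounded. We make no claim about the Gray-Scott value $\alpha=\frac32$.

We close with the counterexample of Remark \ref{R:corr}(c). Far from the pulses $U$ is large, and a nearly linear autocatalysis can amplify a tiny perturbation there. Fix $0<\alpha<\frac12$ and $1<s<1+\alpha/6$, and take
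\[
N=1,\qquad \alpha_{11}=0,\qquad\alpha_{21}=1,\qquad\alpha_{22}=s,\qquad\alpha_{12}=(s+3)/2 .
\]
The weight of \cite{BDKP} is then $\gamma=1$. This is an explicitly solvable case of the kind found in \cite{NW}: $\phi_0^{\alpha_{12}-1}$ is the ground state of $L_0$, so $E=e_0/(\lambda-\lambda_0)$ and
\[
(1+\cN_\lambda)^{-1}=\frac{\kappa(\lambda-\lambda_0)}{\kappa^3-(\lambda_0+\mu\omega)\kappa+b},\qquad b=\tfrac12e_0q^{\theta-1}.
\]
As $\theta<0$, Remark \ref{R:exist} shows that $b$ is large if we fix $\rho$ large. The roots of the cubic then have arguments close to $\pi$ and $\pm\pi/3$, whereas $|\arg\kappa|<\pi/4$ for $\Re\lambda\ge-\nu\omega$. So $\cK=\bR$ is admissible, in both senses.

Let $p^0=0$, $x_0=\eps^{-2}$ and $W_0=(0,\eps^3\xi(x-x_0))$, with $\xi\geq0$ and $\xi(0)>0$. Then $\|W_0\|_X=O(\eps)$ for $\gamma=1$. If the conclusion of the theorem held, the solution would be bounded for $t\le1$, with $U\ge c\eps^{-\alpha/2}$ near $x_0$, and $V\ge0$ by the maximum principle. Following Kaplan \cite{Kap}, put $y(t)=\frac12\int_{|z|<\pi/2}V(x_0+z,t)\cos z\,dz$. Jensen's inequality gives
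\[
y'\ge-2y+c\eps^{-\alpha/2}y^s,\qquad y(0)\ge c\eps^3 .
\]
So $y$ blows up within a time $O(\eps^{\alpha/2-3(s-1)})=o(1)$, which is a contradiction.

\begin{thebibliography}{99}
\bibitem{ABHN} W. Arendt, C. Batty, M. Hieber and F. Neubrander, \emph{Vector-valued Laplace Transforms and Cauchy Problems}, 2nd ed., Birkh\"auser, 2011.
\bibitem{BD} R. Bastiaansen and A. Doelman, The dynamics of disappearing pulses in a singularly perturbed reaction-diffusion system with parameters that vary in time and space, \emph{Phys. D} 388 (2019); arXiv:1802.02737.
\bibitem{BDKP} T. Bellsky, A. Doelman, T. J. Kaper and K. Promislow, Adiabatic stability under semi-strong interactions: the weakly damped regime, \emph{Indiana Univ. Math. J.} 62 (2013); arXiv:1301.4466.
\bibitem{CW} W. Chen and M. J. Ward, Oscillatory instabilities and dynamics of multi-spike patterns for the one-dimensional Gray-Scott model, \emph{European J. Appl. Math.} 20 (2009).
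\bibitem{Co} W. A. Coppel, \emph{Dichotomies in Stability Theory}, Lecture Notes in Math. 629, Springer, 1978.
\bibitem{CPM} C. Cort\'azar, M. del Pino and M. Musso, Green's function and infinite-time bubbling in the critical nonlinear heat equation, \emph{J. Eur. Math. Soc.} 22 (2020).
\bibitem{CFKS} H. Cycon, R. Froese, W. Kirsch and B. Simon, \emph{Schr\"odinger Operators}, Springer, 1987.
\bibitem{DGK} A. Doelman, R. A. Gardner and T. J. Kaper, Large stable pulse solutions in reaction-diffusion equations, \emph{Indiana Univ. Math. J.} 50 (2001).
\bibitem{DKP} A. Doelman, T. J. Kaper and K. Promislow, Nonlinear asymptotic stability of the semistrong pulse dynamics in a regularized Gierer-Meinhardt model, \emph{SIAM J. Math. Anal.} 38 (2007).
\bibitem{HDKP} P. van Heijster, A. Doelman, T. J. Kaper and K. Promislow, Front interactions in a three-component system, \emph{SIAM J. Appl. Dyn. Syst.} 9 (2010).
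\bibitem{Kap} S. Kaplan, On the growth of solutions of quasi-linear parabolic equations, \emph{Comm. Pure Appl. Math.} 16 (1963).
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.
\bibitem{NW} Y. Nec and M. J. Ward, An explicitly solvable nonlocal eigenvalue problem and the stability of a spike for a sub-diffusive reaction-diffusion system, \emph{Math. Model. Nat. Phenom.} 8 (2013).
\bibitem{P} K. Promislow, A renormalization method for modulational stability of quasi-steady patterns in dispersive systems, \emph{SIAM J. Math. Anal.} 33 (2002).
\end{thebibliography}

\end{document}
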